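\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof}: }

\title{\bf Global Existence and Blow-up for Generalized Bi-Schr\"odinger Flows and Vortex Filament on Symmetric Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ding and Wang derived the third-order model of the vortex filament on three families of symmetric Lie algebras from the generalized bi-Schr\"odinger flow, a Hamiltonian flow with parameters $\alpha,\beta,\gamma$. We extend their model and its gauge equivalence to all Hermitian and para-Hermitian symmetric Lie algebras. For $\beta\ne0$ we then solve the flow for open and closed curves in an arbitrary compact K\"ahler manifold. A smooth solution can break down at a time $T$ only if its Dirichlet energy grows at least like $(T-t)^{-1/4}$, and this rate is attained. Closed curves of all periods exist globally in all compact K\"ahler manifolds if and only if $\gamma=0$ and $\alpha\beta\ge0$. On the line, when $\alpha\beta\ge0$, the necessary and sufficient condition is $\gamma=0$.
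\end{abstract}

\section{Introduction}

A thin vortex tube is modelled by a moving space curve $X(t,x)$ parametrized by arclength. To leading order the curve obeys the equation $X_t=X_x\times X_{xx}$ of Da Rios \cite{Da}, which Hasimoto \cite{Ha} transformed into the cubic Schr\"odinger equation. The next correction, due to Fukumoto and Miyazaki \cite{FM}, is again integrable. The third-order model of Fukumoto and Moffatt \cite{FMo} reads, for the unit tangent ${\bf s}=X_x$,
\begin{equation}\label{FM}
{\bf s}_t={\bf s}\times\big(-\alpha{\bf s}_{xx}+\beta{\bf s}_{xxxx}-(4\gamma-2\beta)(|{\bf s}_x|^2{\bf s}_x)_x\big).
\end{equation}
It belongs to the integrable hierarchy only when $\beta+8\gamma=0$.

The integrable models were carried over to Hermitian symmetric Lie algebras in \cite{FK,LP,TU}. To reach (\ref{FM}), Ding and Wang \cite{DW} introduced the generalized bi-Schr\"odinger flow. For curves $u$ in a K\"ahler or para-K\"ahler manifold $(N,J)$ this is the Hamiltonian flow of
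\begin{equation}\label{E}
E(u)=\int\Big(\frac\alpha2|u_x|^2+\frac\beta2|\nabla_xu_x|^2+\gamma\la R(u_x,Ju_x)Ju_x,u_x\ra\Big)dx .
\end{equation}
Their three theorems treat $u(n)$, $u(k,n-k)$ and $gl(n,\R)$. They give the equation of the flow, its realization by Sym--Pohlmeyer curves, and its gauge equivalence with a fourth-order matrix Schr\"odinger equation. Ding and Wang asked whether the same can be done for the other symmetric spaces, and how the dynamics reflects the geometry of the target. Ding, Dong and Zhong \cite{DDZ} have since constructed models for the flag manifolds of $u(n)$. Onodera \cite{On3} gave a Hasimoto transformation for compact K\"ahler targets and left its inversion open.

The Cauchy problem is well understood for the Schr\"odinger flow, that is, for $\beta=\gamma=0$. Solutions are global for every compact K\"ahler target, by Rodnianski, Rubinstein and Staffilani \cite{RRS} on the line and by Wang and Zhou \cite{WZ} on the circle. For $\beta\ne0$ less is known. Chihara and Onodera \cite{CO} proved local existence for a related flow on the line. Onodera proved local existence and uniqueness for closed curves in compact locally Hermitian symmetric spaces \cite{On1,On2}, and local well-posedness of the associated systems in $H^4$ or $H^5$ \cite{On4,On5}. The scalar equation attached to (\ref{FM}) is locally well-posed in $H^1$, by Huo and Jia \cite{HJ} on the line and by Kato \cite{Ka} on the circle, and its integrable case is global \cite{Se}. The problem of finding conditions for global existence of the geometric flow is raised in \cite{On3,On4}. One obstacle is that $\int|u_x|^2$ is not conserved in general.

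The purpose of this article is to remove the restriction on the target and to decide when the flow exists for all time. Theorem \ref{T1} extends the three theorems of \cite{DW} to all Hermitian and para-Hermitian symmetric Lie algebras. Theorem \ref{T2} solves the flow in any compact K\"ahler manifold and shows that the solution lasts as long as $\int|u_x|^2$ stays finite. Theorems \ref{T3} and \ref{T4} construct solutions that blow up, on the circle and on the line. Together they give the necessary and sufficient conditions of Corollary \ref{C2}.

Several tools are borrowed. The parabolic regularization is that of \cite{DWloc}, and parallel frames were used in \cite{Ko,CSU,RRS}. Energies built from time derivatives appear in \cite{PTV}. Our $L^4$ estimate uses the counting argument of \cite{Bou} on frequency-dependent time intervals as in \cite{BGT}. Integration by parts in time goes back to \cite{Sh} and is the method of \cite{Ka}. The strategy of choosing a singular solution first and fitting the nonlinearity to it was used by Tao \cite{Tao} for Schr\"odinger systems.

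Section 2 contains preliminaries, and Section 3 treats symmetric Lie algebras. Existence is proved in Section 4 and blow-up in Section 5. Section 6 lists what remains open.

\section{Preliminaries}

\subsection{Generalized bi-Schr\"odinger flows of curves}

Let $J$ be parallel and skew with $J^2=\ep$, where $\ep=-1$ in the K\"ahler case and $\ep=1$ in the para-K\"ahler case. We write
$$v=u_x,\qquad D=\nabla_x,\qquad H(X)=\la R(X,JX)JX,X\ra ,$$
where $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Recall that $R(X,Y)$ commutes with $J$ and that $R(X,JY)=R(Y,JX)$. A variation $W$ of $u$ changes $v$ by $DW$ and $Dv$ by $D^2W+R(W,v)v$. Hence the gradient of (\ref{E}) is
\begin{equation}\label{G}
G=-\alpha Dv+\beta\big(D^3v+R(Dv,v)v\big)+\gamma\Big((\nabla H)^\sharp-4D\big(R(v,Jv)Jv\big)\Big),
\end{equation}
where $\la(\nabla H)^\sharp,W\ra=\la(\nabla_WR)(v,Jv)Jv,v\ra$. The flow is
\begin{equation}\label{flow}
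u_t=JG(u).
\end{equation}

\subsection{Symmetric Lie algebras}

Let ${\bf g}$ be the Lie algebra of a connected real Lie group ${\bf G}$, with a nondegenerate invariant symmetric form. Let $\sigma\in{\bf g}$ satisfy $(\ad\sigma)^3=\ep\ad\sigma$. Put ${\bf k}=\ker\ad\sigma$ and ${\bf m}=\operatorname{im}\ad\sigma$. The derivation $\ad\sigma$ is semisimple with eigenvalues among $0,\pm\sqrt\ep$, so ${\bf g}={\bf k}\oplus{\bf m}$ is a symmetric decomposition. The orbit $N=\Ad({\bf G})\sigma$, with the induced metric and $J_\varphi=\ad\varphi$, is a pseudo-K\"ahler or para-K\"ahler symmetric space. This covers all Hermitian symmetric spaces of compact or noncompact type \cite{He} and, up to coverings, all semisimple para-Hermitian symmetric spaces \cite{KK}. For $X,Y,W\in{\bf m}$ and $Z\in{\bf k}$,
\begin{equation}\label{alg}
[X,JY]=[Y,JX],\qquad J[Z,X]=[Z,JX],\qquad R(X,Y)W=\ep[[X,Y],W].
\end{equation}

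\subsection{Monomials and interpolation}

In this subsection and in Section 4, $N$ is compact K\"ahler and $x$ ranges over $M=\R$ or $M=\R/\ell\Z$. We write $\|\cdot\|$ for the norm of $L^2(M)$ and $\|v\|_{H^k}^2=\sum_{j\le k}\|D^jv\|^2$. A smooth curve is \emph{regular} if all these norms are finite. A smooth solution is \emph{regular} if they are locally bounded in time.

A \emph{monomial} is an expression $S(D^{j_1}v,\dots,D^{j_r}v)$, possibly tensor valued, where $S$ is a smooth tensor field on $N$. It has \emph{degree} $r$, \emph{weight} $\sum(j_i+1)$ and \emph{order} $\max j_i$. Let $\cP(r,w)$ be the set of finite sums of monomials of degree at least $r$ and weight at most $w$. Thus $D\cP(r,w)\subset\cP(r,w+1)$ and $G-\beta D^3v+\alpha Dv\in\cP(3,4)$.

\begin{Lemma}\label{L1}
Let $1\le p<k$, $\Lambda\ge1$, $\|v\|_{H^p}\le K$ and $\|v\|_{H^k}\le\Lambda^{k-p}$. Consider a product $\Pi=\prod|D^{j_i}v|$ of degree at least $2$, weight $w$ and order at most $k$, with at most two factors of order $k$. Suppose that $s$ factors have order at least $p$ and $z$ factors have smaller order. Then
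$$\int\Pi\lesssim\Lambda^{s(k-p)}\quad(s\le2),\qquad\int\Pi\lesssim\Lambda^{w-z-(p+\frac12)s-1}\quad(s\ge2).$$
The constants depend on $K$ and are uniform for $\ell\ge1$.
\end{Lemma}
\pf We have $\|Df\|^2\le\|f\|\|D^2f\|$ and $\|f\|_\infty^2\le\ell^{-1}\|f\|^2+2\|f\|\|Df\|$, with $\ell=\infty$ on the line. So the factors of order less than $p$ are bounded in $L^2\cap L^\infty$. For $j\ge p$ we get $\|D^jv\|\lesssim\Lambda^{j-p}$, and also $\|D^jv\|_\infty\lesssim\Lambda^{j-p+1/2}$ if $j<k$. Put the two highest factors in $L^2$ and the others in $L^\infty$. $\Box$

\section{Sym--Pohlmeyer curves moving in arbitrary symmetric Lie algebras}

For an ${\bf m}$-valued function $Q(t,x)$ we define $C=[[Q,JQ],Q]$ and
\begin{align*}
G(Q)&=\alpha JQ_x-\beta J\big(Q_{xxx}-\ad_Q^2Q_x\big)-4\ep\gamma C_x,\\
A(Q)&=\frac\alpha2[Q,JQ]-\beta[Q,JQ_{xx}]+\frac\beta2[Q_x,JQ_x]
+\Big(\frac\beta8-4\ep\gamma\Big)[Q,C]-\frac{\beta-8\ep\gamma}2\int_0^x[Q_s,C]\,ds .
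\end{align*}

\begin{Theorem}\label{T1}
Let $({\bf g},\sigma)$ be as in \S2.2, let $I$ be an interval, and let $\varphi:I\times\R\to N\subset{\bf g}$ be smooth. Each of the following is equivalent to (\ref{flow}).

1) $\varphi_t=[\varphi,-\alpha\varphi_{xx}+\beta\varphi_{xxxx}]-(4\gamma+2\ep\beta)\big(\ad_{\varphi_x}^3\varphi\big)_x$.

2) $\varphi=\Gamma_x$ for a moving curve $\Gamma$ in ${\bf g}$ with
$$\Gamma_t=-\alpha[\Gamma_x,\Gamma_{xx}]+\beta\big([\Gamma_x,\Gamma_{xxxx}]-[\Gamma_{xx},\Gamma_{xxx}]\big)-(4\gamma+2\ep\beta)\ad_{\Gamma_{xx}}^3\Gamma_x .$$

3) $\varphi=\Ad(g)\sigma$, where $g^{-1}dg=Q\,dx+(A(Q)-G(Q))\,dt$ for some ${\bf m}$-valued $Q$.

\noindent For a given $Q$, a map $g$ as in 3) exists if and only if
\begin{equation}\label{NLS}
Q_t=-G(Q)_x+[Q,A(Q)].
\end{equation}
This gives a bijection between solutions of (\ref{flow}) modulo ${\bf G}$ and solutions of (\ref{NLS}) modulo the stabilizer ${\bf K}$ of $\sigma$.
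\end{Theorem}
\pf Lift $\varphi$ to a map $g$ into ${\bf G}$. After multiplying $g$ on the right by the solution of a linear equation in ${\bf K}$, we may assume $Q=g^{-1}g_x\in{\bf m}$. The remaining freedom is $g\mapsto gk(t)$ with $k(t)\in{\bf K}$. Identify $\Ad(g)Y$ with $Y$. Then ordinary differentiation in $x$ becomes $\partial_x+\ad Q$, the operator $D$ becomes $\partial_x$, and $v=-JQ$. By (\ref{alg}),
$$R(Dv,v)v=J\ad_Q^2Q_x=:Y_1,\qquad R(v,Jv)Jv=\ep C,\qquad \ad_v^3\sigma=\ep JC .$$
Since $\nabla R=0$, the gradient (\ref{G}) is $G(Q)$.

Put $Z=[Q,JQ]$, $Y_2=[[Q,JQ_x],Q]$ and $Y_3=[Z,Q_x]$. Then $C_x=2Y_2+Y_3$, and the Jacobi identity gives $Y_2=Y_1+Y_3$. Hence
\begin{equation}\label{Cx}
C_x=3Y_2-Y_1=2Y_1+3Y_3 .
\end{equation}

1) Repeated differentiation gives $\varphi_{xx}=-JQ_x-Z$ and $\varphi_{xxx}=-JQ_{xx}-3[Q,JQ_x]+C$. The ${\bf m}$-part of $\varphi_{xxxx}$ is therefore
$$-JQ_{xxx}+3Y_2+C_x=-JQ_{xxx}+Y_1+2C_x .$$
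It follows that $JG=[\sigma,-\alpha\varphi_{xx}+\beta\varphi_{xxxx}]-(4\gamma+2\ep\beta)\,\ep JC_x$. Moreover $0=[Z,[Q,JQ]]=2[Q,JC]$. So $\ep JC_x$ represents the ordinary derivative of $\ad_{\varphi_x}^3\varphi$, and (\ref{flow}) is equivalent to 1).

2) The right side of 1) is the $x$-derivative of the right side $F$ of 2), written in terms of $\varphi$. Thus 2) implies 1). Conversely, take $\Gamma=\int_0^x\varphi(t,s)\,ds+\int_{t_0}^tF(\tau,0)\,d\tau$.

3) Write $g^{-1}g_t=A+W$ with $A\in{\bf k}$ and $W\in{\bf m}$. Then $\varphi_t=-JW$, so (\ref{flow}) says that $W=-G(Q)$. The Maurer--Cartan equation for $Q\,dx+(A-G(Q))\,dt$ consists of
\begin{equation}\label{MC}
A_x=[Q,G(Q)],\qquad Q_t=-G(Q)_x+[Q,A].
\end{equation}
Expanding $[[Q_x,Q],Z]$ by the Jacobi identity in two ways gives $2[Q,Y_1]=[Q,Y_3]-[Q_x,C]$. With (\ref{Cx}) this yields $8[Q,Y_1]=[Q,C]_x-4[Q_x,C]$. Also
$$[Q,JQ_x]=\tfrac12Z_x,\qquad [Q,JQ_{xxx}]=\big([Q,JQ_{xx}]-\tfrac12[Q_x,JQ_x]\big)_x .$$
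Hence $A(Q)_x=[Q,G(Q)]$ for every $Q$.

For a solution $\varphi$, the difference $A-A(Q)$ thus depends only on $t$. It is removed by a choice of $k(t)$, which is unique up to a constant. This gives 3) and (\ref{NLS}). Conversely, if $Q$ solves (\ref{NLS}), then (\ref{MC}) holds with $A=A(Q)$. So $g$ exists on $I\times\R$, uniquely up to left translation, and $\Ad(g)\sigma$ solves (\ref{flow}). $\Box$

\begin{Remark}
For $u(n)$ and $u(k,n-k)$, statements 1) and 2) are the equations of \cite{DW}. For $gl(n,\R)$ they are those equations with $\gamma$ replaced by $-\gamma$, since the curvature term there has the opposite sign.
\end{Remark}

\section{Generalized bi-Schr\"odinger flows into K\"ahler manifolds}

\begin{Theorem}\label{T2}
Let $N$ be a compact K\"ahler manifold, let $M=\R$ or $\R/\ell\Z$, and let $\beta\ne0$. Every regular curve $u_0:M\to N$ is the initial value of a unique maximal regular solution of (\ref{flow}) on an interval $[0,T)$. The time $T$ has a positive lower bound that depends on $u_0$ only through $\|u_{0x}\|_{H^1}$. If $T<\infty$, then for some $c>0$
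\begin{equation}\label{rate}
1+\|u_x(t)\|^2\ge c\,(T-t)^{-1/4}\qquad(0\le t<T).
\end{equation}
\end{Theorem}

Rescaling time, and replacing $J$ by $-J$ if necessary, we assume $\beta=1$. Replacing $J$ by $-J$ also gives all statements backward in time.

\subsection{Local existence and uniqueness}

\begin{Proposition}\label{P1}
Regular solutions are unique. They exist for a time that depends on $u_0$ only through $\|u_{0x}\|_{H^5}$.
\end{Proposition}
\pf Put $Z=J-\delta$ with $0\le\delta\le1$. We first estimate regular solutions of $u_t=ZG$, uniformly in $\delta$ and in $\ell\ge1$.

1) \emph{The $H^1$ norm.} We have $dE/dt=-\delta\|G\|^2\le0$. Put $\mu=1+\|v\|^2$. The inequality $\|v\|_\infty^2\lesssim\mu+\mu^{1/2}\|Dv\|$ and the bound on $E$ give $\|Dv\|^2\lesssim\mu^3$ and $\|v\|_\infty^2\lesssim\mu^2$. Since $-\int\la ZD^3v,Dv\ra=-\delta\|D^2v\|^2$,
\begin{equation}\label{mass}
\mu_t=-2\int\la ZG,Dv\ra\lesssim\|Dv\|^2+\int\big(|v|^2|Dv|^2+|\gamma||\nabla R||v|^4|Dv|\big)\lesssim\mu^5 .
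\end{equation}
The constants depend on $u_0$ only through an upper bound for $E(u_0)$. So $\|v\|_{H^1}\le K$ on a time interval, where $K$ and the interval are determined by the initial $H^1$ norm.

2) \emph{Higher norms.} Let $\cL$ be the Hessian of $E$, so that $\nabla_sG=\cL u_s$ for any family of curves. It is formally self-adjoint. The second variation of (\ref{E}) has the form
$$B(W,W'):=\int\la\cL W,W'\ra=\int\Big(\la D^2W,D^2W'\ra+\alpha\la DW,DW'\ra+\sum_{i+j\le2}S_{ij}(D^iW,D^jW')\Big),$$
where $S_{ij}\in\cP(2,4-i-j)$ has order at most $1$.

Since $[\nabla_t,D]=R(u_t,v)$, the operator $\nabla_t$ raises the weight and the order of a monomial by at most $4$, and it does not lower the degree. Therefore
\begin{equation}\label{Bt}
\frac d{dt}B(W,W)=2B(\nabla_tW,W)+\int\sum_{i,j\le2}S'_{ij}(D^iW,D^jW),
\end{equation}
where $S'_{ij}\in\cP(2,8-i-j)$ has order at most $5$. Likewise, for $l\ge1$ the $l$-fold commutator of $\nabla_t$ with $\cL$ equals $\sum_{i\le3}S_{l,i}D^i$ with $S_{l,i}\in\cP(2,4l+4-i)$.

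Put $V_n=\nabla_t^nu_t$. By induction,
$$V_n-Z^{n+1}D^{4n+3}v\in\cP(1,4n+3)+\cP(3,4n+4).$$
Differentiating $\nabla_tV_0=Z\cL V_0$ gives $\nabla_tV_n=Z\cL V_n+F_n$, where $F_n$ is a combination of the terms $ZS_{l,i}D^iV_{n-l}$ with $1\le l\le n$. So $F_n\in\cP(3,4n+8)$ has order at most $4n+2$.

For $k=4n+5$ let $\cE_k=B(V_n,V_n)$. Then (\ref{Bt}) gives
\begin{equation}\label{Ek}
\frac{d\cE_k}{dt}=-2\delta\|\cL V_n\|^2+\int\Psi_k,\qquad \Psi_k\in\cP(4,2k+6)\ \text{ of order at most }k .
\end{equation}
Thus no derivative is lost. The difference $\cE_k-(1+\delta^2)^{n+1}\|D^kv\|^2$ is the integral of an element of $\cP(2,2k+1)+\cP(4,2k+2)$ of order at most $k$. By Lemma \ref{L1} with $p=1$ it is $O(\Lambda^{2k-3})$, where $\Lambda^{k-1}=1+\|v\|_{H^k}$. Hence, for a constant $C_k$ depending on $K$,
\begin{equation}\label{equiv}
\cE_k+C_k\ \text{ is comparable to }\ 1+\|v\|_{H^k}^2 .
\end{equation}

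No monomial of $\Psi_k$ has three factors of order $k$. Lemma \ref{L1} with $p=1$ gives $\int|\Psi_5|\lesssim(1+\|v\|_{H^5})^3$. So $\|v\|_{H^5}$ is bounded on an interval determined by its initial value. On that interval, Lemma \ref{L1} with $p=5$ gives $\int|\Psi_k|\lesssim1+\|v\|_{H^k}^2$ for $k\ge9$, because $2k+6-\frac{33}2-1<2(k-5)$. By Gronwall's inequality all norms are bounded on the same interval.

3) \emph{Existence.} Let $M$ be a circle and $\delta>0$. Writing $u=\exp_{u_0}W$ turns $u_t=ZG$ into a quasilinear parabolic system. It has a smooth solution for a short time \cite{Ei}, which continues while all Sobolev norms stay bounded. By 1) and 2), a subsequence converges smoothly as $\delta\to0$ on a fixed interval.

Let $M=\R$. All $D^ju_{0x}$ tend to zero at infinity. Using a cutoff in normal coordinates, make $u_0$ constant outside a long interval, and join the two ends by a smoothly reparametrized minimizing geodesic. This gives closed curves that agree with $u_0$ on an exhausting sequence of intervals and have uniformly bounded norms. A subsequence of the corresponding solutions converges locally smoothly to a regular solution.

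4) \emph{Uniqueness.} Let $u,\tilde u$ be regular solutions with the same initial value. For small $t$ we have $\tilde u=\exp_uW$. Since $|W|\le\int_0^t(|u_t|+|\tilde u_t|)$, the fields $W$ and $\nabla_tW$ are bounded in every $H^k$. Transport the equation for $\tilde u$ along $s\mapsto\exp_u(sW)$. Parallel transport commutes with $J$, so Taylor's formula gives
$$\nabla_tW=J\cL W+\rho_1+\rho_2 .$$
Here $\rho_1$, coming from $\tilde u_t$, is linear in $W$, and $\rho_2$ is quadratic in $W,\dots,D^4W$. Their coefficients are bounded together with their $x$-derivatives. Hence $\|\rho_1\|_{H^2}\lesssim\|W\|_{H^2}$ and
$$\|\rho_2\|_{H^2}\lesssim\|W\|_{H^6}^2\lesssim\|W\|\,\|W\|_{H^{12}}\lesssim\|W\| .$$
For large $C$ the quantity $B(W,W)+C\|W\|^2$ is comparable to $\|W\|_{H^2}^2$. Its derivative is $O(\|W\|_{H^2}^2)$, by (\ref{Bt}) and the identities $B(J\cL W,W)=0$ and $\int\la J\cL W,W\ra=-B(W,JW)$. Thus $W=0$ for small $t$, and $\tilde u=u$ by continuation. $\Box$

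\subsection{Continuation of solutions}

We now fix $M$ and take $\delta=0$. Let $I$ be a compact time interval with $|I|\le1$ on which $\|v\|_{H^1}\le K$, and put
$$\Lambda^4=1+\sup_I\|v\|_{H^5}.$$
Constants may depend on $K$ and $M$, but not on $\Lambda$ or $I$. We use smooth Littlewood--Paley projections $P_L$ in $x$, with $L=1,2,4,\dots$, where $P_1$ contains all low frequencies.

\begin{Lemma}\label{L2}
If $|I|$ is small enough in terms of $K$, there is a unitary frame along $u$ over $I\times M$ in which $D=\partial_x+\Theta(t)$, with $\Theta$ skew-Hermitian and $|\Theta|+|\Theta_t|\lesssim1$, and $\nabla_t=\partial_t+a+c$, with $a\in\cP(2,4)$ and $|c|\lesssim1$. In this frame $F=(\partial_t-JD^4)v$ satisfies
\begin{equation}\label{F}
\|F\|_{H^{-1}}\lesssim1,\qquad\|F\|_{H^3}\lesssim\Lambda^4 .
\end{equation}
\end{Lemma}
\pf Put
$$a=R(v,JD^2v)-\tfrac12R(Dv,JDv)-(\nabla_vR)(v,JDv).$$
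This endomorphism is skew-Hermitian. Since $R(X,JY)$ is symmetric, $b=R(v,u_t)-Da$ lies in $\cP(2,5)$ and has order at most $1$. Each of its monomials has at most two factors $Dv$, so $\|b\|_{L^1}\lesssim1$.

Take a frame $e$ over $I\times\R$ that is parallel in $x$ and in which $\nabla_t=\partial_t+a$ at $x=0$. From $[D,\nabla_t]=Da+b$ we get $\nabla_t=\partial_t+a+\int_0^xb$. On the line we use this frame, with $\Theta=0$.

On the circle $e(t,x+\ell)=e(t,x)U(t)$ with $U$ unitary. Applying $\nabla_t$ at $x=0$ gives $U^{-1}U_t=\int_0^\ell b$, so $|U_t|\lesssim1$. The spectrum of $U(t_0)$ misses an arc of length $2\pi/\dim_\C N$. For small $|I|$ a fixed branch of the logarithm therefore gives $U=\exp(-\ell\Theta)$ with $|\Theta|+|\Theta_t|\lesssim1$. The frame $e\exp(x\Theta)$ is periodic and has the stated properties. In both cases $Dc=b+\Theta_t$.

From $\nabla_tv=Du_t$ we get $F+\alpha JD^2v+cv\in\cP(3,5)$. A monomial in $\cP(3,5)$ either has order at most $1$ or has the form $S(v,v,D^2v)$. In the first case it is bounded in $L^1\subset H^{-1}$. In the second it is $D(S(v,v,Dv))$ plus monomials of the first kind. This proves the first estimate.

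Lemma \ref{L1}, with $p=1$ and $k=5$, applied to the square of a monomial in $\cP(3,8)$ bounds its $L^2$ norm by a multiple of $\Lambda^4$. Together with $Dc=b+\Theta_t$, this proves the second estimate. $\Box$

\begin{Lemma}\label{L3}
Let $D=\partial_x+\Theta(t)$ be as above. If $\|f\|+\|(\partial_t-JD^4)f\|_{H^{-2}}\le1$ on $I$, then $\|f\|_{L^4(I\times M)}\lesssim|I|^{1/8}$.
\end{Lemma}
\pf Put $f_L=P_Lf$ and $d_L(t)=\|f_L\|+L^{-2}\|P_L(\partial_t-JD^4)f\|$, so that $\sum d_L^2\lesssim1$. Fix $L$ and divide $I$ into intervals $I'$ of a common length $\tau\le L^{-2}$ comparable to $\min(|I|,L^{-2})$. On $I'$ freeze $\Theta$ and diagonalize it. The components of free solutions then have dispersion relations $(\xi+\theta)^4$ with $|\theta|\lesssim1$.

Let $h,h'$ be such components, at frequencies $L$ and $L'\le L$. Then
\begin{equation}\label{bil}
\|hh'\|_{L^2(I'\times M)}^2\lesssim\tau^{1/2}L^{-1}\|h\|^2\|h'\|^2 .
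\end{equation}
To see this, multiply by a bump function of $t$ adapted to $I'$ whose Fourier transform is supported in $[-\tau^{-1},\tau^{-1}]$. By Plancherel's theorem and the Cauchy--Schwarz inequality, the constant in (\ref{bil}) is at most a multiple of $\tau$ times the supremum over $\eta,s$ of the measure of
$$\big\{\xi\in\operatorname{supp}P_L:\ |(\xi+\theta)^4+(\eta-\xi+\theta')^4-s|\le\tau^{-1}\big\}.$$
Here we use Lebesgue measure on the line and counting measure for the circle. For large $L$, the polynomial has second derivative $\gtrsim L^2$ on both components of the support. So for all $L$ the measure is $\lesssim1+(\tau L^2)^{-1/2}\lesssim(\tau L^2)^{-1/2}$, which proves (\ref{bil}).

At frequency $L'\le L$, freezing $\Theta$ changes $JD^4$ by an operator of norm $\lesssim\tau L'^3\le L'^2$. Apply Duhamel's formula and average over the initial time in $I'$. This writes $f_{L'}$ as a superposition of free solutions, truncated in time, whose $L^2$ norms have total $\lesssim(\tau^{-1}\int_{I'}d_{L'}^2)^{1/2}$. By (\ref{bil}),
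$$\sum_{L'\le L}\int_{I'\times M}|f_L|^2|f_{L'}|^2\lesssim\tau^{-1/2}L^{-1}\int_{I'}d_L^2\lesssim|I|^{-1/2}\int_{I'}d_L^2 .$$
Sum over $I'$ and $L$. The Littlewood--Paley inequality gives $\|f\|_{L^4}^4\lesssim|I|^{1/2}$. $\Box$

\begin{Proposition}\label{P2}
If $|I|$ is small enough in terms of $K$, then $\sup_I\|v\|_{H^5}\lesssim1+\|v(t_0)\|_{H^5}$, where $t_0$ is the left endpoint of $I$.
\end{Proposition}
\pf We show that
\begin{equation}\label{goal}
\Big|\int_{I\times M}\Psi_5\Big|\lesssim\Lambda^7+|I|^{3/8}\Lambda^8 .
\end{equation}
Applied to all subintervals $[t_0,t]$ and combined with (\ref{Ek}) and (\ref{equiv}), this gives $\Lambda^8\lesssim\|v(t_0)\|_{H^5}^2+\Lambda^7+|I|^{3/8}\Lambda^8$, and the proposition follows.

The commutator $[\partial_t,D^j]$ is an operator of order $j-1$ with bounded coefficients independent of $x$. So (\ref{F}), interpolation and Lemma \ref{L3} give, for $0\le j\le5$,
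\begin{gather}
\|D^jv\|_{L^4(I\times M)}\lesssim|I|^{1/8}\Lambda^{\max(j-1,0)},\label{L4}\\
\|P_LD^jv\|+L^{-2}\|P_L(\partial_t-JD^4)D^jv\|\lesssim L^j\omega_L,\qquad\omega_L=\min(L^{-1},\Lambda^4L^{-5}).\label{dy}
\end{gather}

1) \emph{Reduction to one type of term.} Consider a monomial of $\Psi_5$ with $s$ differentiated factors and $z$ undifferentiated ones. Its weight is $w\le16$, and $s+z\ge4$. If $s\le2$ or $s\ge5$, Lemma \ref{L1} bounds its integral by a multiple of $|I|\Lambda^8$. If $s=3$ or $s=4$, H\"older's inequality and (\ref{L4}) give the bound $|I|^{3/8}\Lambda^{w-z-2s}$. This suffices unless $(s,z,w)=(3,1,16)$. It remains to treat
$$S(v,f_1,f_2,f_3),\qquad f_i=D^{j_i}v,\qquad j_1+j_2+j_3=12,\qquad2\le j_i\le5 .$$

This is a contraction, with constant coefficients, of $g=S\otimes v$ with $f_1,f_2,f_3$. Let $J$ act on the factor $v$ of $g$. Then $(\partial_t-JD^4)g$ is the sum of a term bounded by a multiple of $|v|$ and of monomials of weight at most $5$ and order at most $3$. Hence
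\begin{equation}\label{g}
\|g\|_{H^1}\lesssim1,\qquad\|(\partial_t-JD^4)g\|\lesssim\Lambda^2,\qquad\|g\|_{L^4(I;W^{1,4})}\lesssim|I|^{1/8}.
\end{equation}
Decompose each $f_i$ dyadically, and group the terms by the first index at which the least frequency $L$ occurs. After relabelling, we must estimate the sum over $L$ of the terms formed from $g$, $f_1^L$, $f_2^L$ and $P_Lf_3$, where $f_i^L$ is $P_{\ge L}f_i$ or $P_{>L}f_i$.

We fix a small dyadic constant $\kappa$ and then a large constant $L_0\ge\kappa^{-1}$. For $L<L_0$ the functions $g$ and $P_Lf_3$ are bounded, so these terms contribute $O(|I|\Lambda^8)$. For $L\ge L_0$ we write $g=P_{>\kappa L}g+P_{\le\kappa L}g$.

2) \emph{The part $P_{>\kappa L}g$.} The functions $\sup_L|f_i^L|$ are dominated by the Hardy--Littlewood maximal functions of $f_i$. By the Cauchy--Schwarz and Young inequalities for sums,
$$\sum_L|P_{>\kappa L}g|\,|P_Lf_3|\lesssim\Big(\sum_LL^2|P_Lg|^2\Big)^{1/2}\Big(\sum_LL^{-2}|P_Lf_3|^2\Big)^{1/2}.$$
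By the maximal and Littlewood--Paley inequalities in $L^4$, this part contributes at most a multiple of
$$\|g\|_{L^4(I;W^{1,4})}\|D^{j_3-1}v\|_{L^4}\|f_1\|_{L^4}\|f_2\|_{L^4}\lesssim|I|^{1/2}\Lambda^8 .$$

3) \emph{The part $P_{\le\kappa L}g$.} The four frequencies $\xi_0,\dots,\xi_3$ sum to zero. So $f_1$ and $f_2$ occur at comparable dyadic frequencies, of size $L'\ge L$. Let $\Phi$ be the tensor product of the Fourier transforms of the four localized factors. Then $\Phi_t=i\Omega\Phi+\rho$, where $\rho$ collects the terms in which $\partial_t-JD^4$ falls on one factor. The matrix $\Omega(t,\xi)$ is Hermitian, and its eigenvalues have the form $\sum_{i=0}^3\pm(\xi_i+\theta_i)^4$ with $|\theta_i|\lesssim1$.

Three real numbers $\eta_i$ with sum zero have absolute values $p+q$, $p$ and $q$, with $p\ge q$. For every choice of signs,
$$|\pm\eta_1^4\pm\eta_2^4\pm\eta_3^4|\ge(p+q)^4-p^4-q^4\ge4p^3q .$$
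For $\eta=(\xi_0+\xi_1,\xi_2,\xi_3)$ this is $\gtrsim L'^3L$. Each eigenvalue of $\Omega$ differs from such a sum by $O(L'^3(\kappa L+1))$, and $|\Omega_t|\lesssim L'^3$. For small $\kappa$ and large $L_0$ we therefore have
$$|\Omega^{-1}|+|\partial_t\Omega^{-1}|\lesssim(L'^3L)^{-1}.$$

Substitute $i\Phi=\partial_t(\Omega^{-1}\Phi)-(\partial_t\Omega^{-1})\Phi-\Omega^{-1}\rho$ and integrate over $I$. Estimate the Fourier transforms of the factors coming from $g$ and $f_3$ in $L^1$, and the other two in $L^2$. By (\ref{dy}) and (\ref{g}), the contribution of $(L,L')$ is at most a multiple of
$$(L'^3L)^{-1}\,L^{j_3-1/2}\,L'^{\,12-j_3}\,\omega_{L'}^2\,\big(1+|I|L'^2+|I|L^{1/2}\Lambda^2\big).$$
Since $j_3\ge2$, the sum over $L\le L'$ is $\lesssim L'^{15/2}\omega_{L'}^2(1+|I|L'^2+|I|L'^{1/2}\Lambda^2)$. Finally $\sum L'^m\omega_{L'}^2\lesssim\Lambda^{m-2}$ for $2<m<10$. The total is $\lesssim\Lambda^{11/2}+|I|\Lambda^8$, which proves (\ref{goal}). $\Box$

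\medskip
\noindent{\bf Proof of Theorem \ref{T2}}: Proposition \ref{P1} gives the unique maximal solution. Suppose $T<\infty$. If $\|v\|_{H^1}$ were bounded on $[0,T)$, finitely many applications of Proposition \ref{P2} would bound $\|v\|_{H^5}$, and Proposition \ref{P1} would extend the solution. So $\|v\|_{H^1}$ is unbounded. By step 1) of the proof of Proposition \ref{P1}, this gives the lower bound for $T$ and shows that $\mu$ is unbounded. Integrating (\ref{mass}) from $t$ towards $T$ gives (\ref{rate}). $\Box$

\subsection{Global existence}

\begin{Corollary}\label{C1}
In Theorem \ref{T2} we have $T=\infty$ for all regular data in each of the following cases:

1) $\alpha\beta>0$ and $\beta\gamma H\ge0$;

2) $\alpha=0$, $\beta\gamma H\ge0$ and $\gamma\nabla R=0$;

3) $\nabla R=0$ and $\beta+8\gamma=0$.
\end{Corollary}
\pf In case 1) the conserved energy bounds $\|v\|$. In case 2) it bounds $\|Dv\|$, and (\ref{mass}) gives $\mu_t\lesssim1+\|v\|_\infty^2\lesssim\mu$. If $\nabla R=0$, then (\ref{G}) and the curvature symmetries give
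$$\mu_t=2\int\la G,JDv\ra=2(\beta+8\gamma)\int\la R(Dv,v)v,JDv\ra ,$$
which vanishes in case 3). In all cases (\ref{rate}) excludes $T<\infty$. $\Box$

\begin{Remark}
Solutions lift to Riemannian coverings, and every Hermitian symmetric space of noncompact type covers a compact K\"ahler manifold \cite{Bor}. So the Hermitian models of Theorem \ref{T1} are global when $\alpha\beta\ge0$, provided that $\beta\gamma\ge0$ for compact type and $\beta\gamma\le0$ for noncompact type.
\end{Remark}

\section{Flows that blow up in finite time}

For a K\"ahler metric $|X|^2=g_{j\bar k}X^j\bar X^k$ we use the standard formulas $\Gamma^l_{jk}=g^{l\bar p}\partial_jg_{k\bar p}$ and
\begin{equation}\label{Hloc}
H(X)=-2\big(\partial_j\bar\partial_kg_{l\bar p}-g^{a\bar b}\,\partial_jg_{l\bar b}\,\bar\partial_kg_{a\bar p}\big)X^j\bar X^kX^l\bar X^p .
\end{equation}

\begin{Theorem}\label{T3}
There is a K\"ahler metric on a complex $2$-torus, as close to a flat metric in $C^\infty$ as we please, with the following property. Suppose that $\gamma\ne0$, or that $\gamma=0$, $\alpha\beta<0$ and $\ell>2\pi\sqrt{-\beta/\alpha}$. Then (\ref{flow}) has a smooth solution on $\R/\ell\Z$ for which $\|u_x\|$ tends to infinity in finite time.
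\end{Theorem}
\pf Write $z=\xi+i\eta\in\C^2$. Choose a small $\chi\in C_c^\infty(0,2)$ with $\chi''(\frac12)=0$ and $\chi'''(\frac12)\ne0$. Put
$$\Phi(\eta)=\tfrac12|\eta|^2+\sum_{\nu\in5\Z^2}\chi\big(\tfrac12|\eta-\nu|^2\big),\qquad g_{j\bar k}=\Phi_{jk}(\eta).$$
This is a K\"ahler metric on $\C^2/(5\Z^2+5i\Z^2)$. We work in the tube $|\eta|<2$ of $\C^2$, on which $O(2)$ acts by holomorphic isometries.

Let $m(y)=1+\chi'(y^2/2)$ and $n=m+ym'$. Then $m'(1)=0$ and $m''(1)\ne0$. At $\eta=(y,0)$,
$$\Phi_{11}=n,\quad\Phi_{22}=m,\quad\Phi_{12}=\Phi_{222}=0,\quad\Phi_{122}=m',\quad\Phi_{2222}=3m'/y .$$
With $\kappa=2\pi/\ell$, consider the curves
$$u(x)=w\,(\cos\kappa x,\sin\kappa x),\qquad w=s+iy\in\C,\quad0<y<2 .$$
At $x=0$ we have $v=(0,\kappa w)$ and $Dv=-\kappa^2\big(w+\frac{im'}{2n}w^2,\,0\big)$. Hence, for all $x$,
$$|v|^2=\kappa^2m|w|^2,\quad|Dv|^2=\kappa^4\Big(m|w|^2+\frac{m'^2}{4n}|w|^4\Big),\quad H(v)=-\frac{\kappa^4}2\Big(\frac{3m'}y-\frac{m'^2}n\Big)|w|^4 .$$
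So $E/\ell=e(w)=a(y)|w|^2+b(y)|w|^4$, where
$$a=\frac{\kappa^2(\alpha+\beta\kappa^2)}2\,m,\qquad b=\kappa^4\Big(\frac{(\beta+4\gamma)m'^2}{8n}-\frac{3\gamma m'}{2y}\Big).$$

Translations and the reflection of $x$ act on these curves through $O(2)$. Therefore $G(u)=G_0(\cos\kappa x,\sin\kappa x)$ for some $G_0\in\C$. Testing with variations of $w$ gives $nG_0=e_s+ie_y$. Thus (\ref{flow}) reduces exactly to
\begin{equation}\label{ode}
n\,s_t=-e_y,\qquad n\,y_t=e_s .
\end{equation}
We follow the level set $e=0$ for large $|w|$ and $y$ near $1$. There $e_y=b'(y)|w|^4+O(|w|^2)$.

1) Let $\gamma\ne0$. Then $b(1)=0$ and $b'(1)=-\frac32\gamma\kappa^4m''(1)\ne0$. By the implicit function theorem, $b+a|w|^{-2}=0$ defines $y$ as a smooth function of $|w|^{-1}$ with value $1$ at $0$. Along this curve $e_y=(b'(1)+o(1))s^4$.

2) Let $\gamma=0$. By assumption $\beta a<0$, so $e=0$ holds if $m'(y)=|w|^{-1}(-8na/\beta\kappa^4)^{1/2}$. This again defines $y$ as a smooth function of $|w|^{-1}$. Along this curve $b'=\beta\kappa^4m'm''/(4n)+O(m'^2)$, so $e_y=(c_1+o(1))|s|^3$ with $c_1\ne0$.

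In both cases we obtain two branches of the level set, with $s\to+\infty$ and $s\to-\infty$. Since $e_y\ne0$ on them, they are trajectories of (\ref{ode}). On both we have $s_t=(c+o(1))|s|^p$, with the same $c\ne0$ and with $p=4$ or $p=3$. On the branch where $s$ has the sign of $c$, the quantity $\|v\|^2=\ell\kappa^2m|w|^2$ reaches infinity in finite time. $\Box$

\medskip
Curves with this symmetry are not regular on the line, so there we need a different construction.

\begin{Theorem}\label{T4}
Let $\beta\ne0$ and $\gamma\ne0$, and let $\alpha$ be arbitrary. There are a K\"ahler metric on a complex $3$-torus and a regular solution of (\ref{flow}) on $[0,T)\times\R$ such that $(T-t)^{1/4}\|u_x(t)\|^2$ has a finite positive limit as $t\to T$. If $\alpha=0$, the target may be taken to be a complex $1$-torus and the solution to be self-similar.
\end{Theorem}
\pf We may assume $\beta=1$. Put $\lambda=(4(T-t))^{1/4}$, $y=x/\lambda$ and $u=U(y,\lambda)\in\C^3$. The flow becomes
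\begin{equation}\label{prof}
G_\lambda(U)+i(yU_y-\lambda U_\lambda)=0,
\end{equation}
where $G_\lambda$ is the gradient (\ref{G}) in the variable $y$, with $\alpha\lambda^2$ in place of $\alpha$. For the Euclidean metric the left side equals
$$w=U_{yyyy}-\alpha\lambda^2U_{yy}+i(yU_y-\lambda U_\lambda).$$
We choose $U$ so that $w$ has compact support in $y$, and then cancel $w$ by curvature.

1) \emph{The ends.} Let $\mathcal C$ be the contour formed by the two rays from $i$ with directions $e^{7\pi i/8}$ and $e^{3\pi i/8}$. For $j=0,1$ put
$$\psi_j(y,\lambda)=\int_{\mathcal C}\xi^{-1-j}e^{\Xi}\,d\xi,\qquad\Xi=iy\xi-\tfrac i4(\xi^4+\alpha\lambda^2\xi^2).$$
These functions are entire. All their derivatives are $O(e^{-y})$ for $y\ge0$ and bounded $\lambda$. The function $\lambda^j\psi_j$ satisfies $w=0$, because the resulting integrand is $i\lambda^j\partial_\xi(\xi^{-j}e^\Xi)$. This equation is invariant under $y\mapsto-y$. Neither $\psi_j(\cdot,0)$ vanishes identically, since $\int_{\mathcal C}e^{-i\xi^4/4}d\xi\ne0$.

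Let $y_0>0$ be the last point at which $|\psi_0(\cdot,0)|$ takes a small regular value $\varrho>0$. We choose $\varrho$ so that also $\psi_1(y_0,0)\ne0$. For $\pm y\ge y_0$ set
$$U_1=p_\pm+\psi_0(|y|,\lambda),\qquad U_2=\psi_1(|y|,\lambda),$$
where $p_\pm\in\C$ and $|p_+-p_-|>2\varrho$. Extend both functions smoothly to all $y$. We arrange that, for $|y|<y_0$, the function $U_2(y,0)$ has no zero and $U_1(y,0)$ traces an embedded arc outside the two closed discs of radius $\varrho$ about $p_\pm$.

2) \emph{Two integral conditions.} Put
$$U=(U_1,\lambda U_2,U_3),\qquad U_3=f(y)+i\big(h_1(\lambda)g_1(y)+h_2(\lambda)g_2(y)\big).$$
Here $f,g_1,g_2\in C_c^\infty(-y_0,y_0)$ are real, and the matrix $(\int y^{j-1}g_kf'\,dy)_{j,k=1,2}$ is invertible. Then $w=0$ for $|y|\ge y_0$. With $\varpi=\la iU_\lambda,U_y\ra$ we require
\begin{equation}\label{cond}
\int\varpi\,dy=0,\qquad\int y\varpi\,dy=-\alpha\lambda\int|U_y|^2dy .
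\end{equation}
The third component contributes $-(h_1'g_1+h_2'g_2)f'$ to $\varpi$. So (\ref{cond}) is a regular system of ordinary differential equations for real $h_1,h_2$, and we solve it near $\lambda=0$.

Let $e(\lambda)=\frac12\int(|U_{yy}|^2+\alpha\lambda^2|U_y|^2)\,dy$. We have
$$\la w,U_y\ra=\partial_y\big(\la U_{yyy},U_y\ra-\tfrac12|U_{yy}|^2-\tfrac12\alpha\lambda^2|U_y|^2\big)-\lambda\varpi .$$
Integration by parts and (\ref{cond}) give
$$\int\la w,U_y\ra\,dy=0,\qquad\int y\la w,U_y\ra\,dy=3e,\qquad\int\la w,U_\lambda\ra\,dy=e' .$$
Define
\begin{equation}\label{ab}
a=\frac13\int_{-\infty}^y\la w,U_y\ra,\qquad b=\int_{-\infty}^y\big(\la w,U_\lambda\ra+a_\lambda\big).
\end{equation}
By the first two identities, $a$ vanishes for $|y|\ge y_0$ and $\int a\,dy=-e$. By the third, $b$ also vanishes for $|y|\ge y_0$.

3) \emph{The metric.} Take $y_1>y_0$ close to $y_0$ and $\lambda_0>0$ small. By 1), $U$ embeds the rectangle $|y|\le y_1$, $|\lambda|\le\lambda_0$ as a surface $\Sigma$. Along $\Sigma$ the vectors $U_y$, $U_\lambda$ and $\nu=(0,0,1)$ form a complex basis. The image of $|y|\le y_0$ has positive distance from the image of $|y|\ge y_1$. Near $\Sigma$ we use the coordinates
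$$(y,\lambda,r)\mapsto U+r_1\,iU_y+r_2\,iU_\lambda+r_3\,\nu+r_4\,i\nu .$$
Put $g_{j\bar k}=\delta_{jk}+\partial_j\bar\partial_k\phi$, where
$$\phi=-\frac1{3\gamma}\big(ar_1^4+br_1^3r_2\big)+r_1^4\sum_{j=1}^4c_j(y,\lambda)\,r_j$$
and the $c_j$ are still to be chosen. The metric and its connection are Euclidean on $\Sigma$. By (\ref{Hloc}), with real directional derivatives,
\begin{equation}\label{Hphi}
H(X)=-\tfrac18(\partial_X^2+\partial_{iX}^2)^2\phi+O(|r|^2).
\end{equation}

For $X=\dot yU_y+\dot\lambda U_\lambda$ tangent to $\Sigma$, this gives $\gamma H(X)=a\dot y^4+b\dot y^3\dot\lambda$. For curves in $\Sigma$ the other two terms of the energy are Euclidean. Testing with variations inside $\Sigma$, we find that the inner products of the left side of (\ref{prof}) with $U_y$ and $U_\lambda$ are
$$\la w,U_y\ra-3a_y\qquad\text{and}\qquad\la w,U_\lambda\ra+a_\lambda-b_y .$$
Both vanish by (\ref{ab}).

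The $c_j$ do not affect the curvature on $\Sigma$, so they enter (\ref{G}) only through $(\nabla H)^\sharp$. By (\ref{Hphi}), they change the inner products of the left side of (\ref{prof}) with $iU_y,iU_\lambda,\nu,i\nu$ by
$$-15\gamma c_1,\qquad-3\gamma c_2,\qquad-3\gamma c_3,\qquad-3\gamma c_4 .$$
Since $\gamma\ne0$, there is a unique smooth choice of the $c_j$ for which (\ref{prof}) holds on $\Sigma$. These functions vanish for $|y|\ge y_0$.

Finally, multiply $\phi$ by a cutoff in $\lambda$ that equals $1$ for $|\lambda|\le\lambda_0/2$, and by a cutoff to $|r|\le\delta$ that equals $1$ near $r=0$. The second derivatives of the product are $O(\delta^2)$. For small $\delta$ we obtain a K\"ahler metric on $\C^3$ that is Euclidean outside a compact set and near the image of $|y|\ge y_1$. Hence (\ref{prof}) holds for all $y$ and $0<\lambda<\lambda_0/2$. The image of $U$ is bounded, so we may make the metric periodic for a large lattice and pass to a torus. The solution is regular, and $\|u_x\|^2=\lambda^{-1}\int|U_y|^2dy$.

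If $\alpha=0$, take $U=U_1(y)\in\C$ independent of $\lambda$. Then $\varpi=0$, the set $\Sigma$ is an arc, and the same argument works with $a$ and $c_1$ alone. $\Box$

\medskip
Corollary \ref{C1} and Theorems \ref{T3} and \ref{T4} together give the following classification.

\begin{Corollary}\label{C2}
Let $\beta\ne0$.

1) The flow (\ref{flow}) is global for all smooth closed curves, of all periods, in all compact K\"ahler manifolds if and only if $\gamma=0$ and $\alpha\beta\ge0$.

2) Let $\alpha\beta\ge0$. The flow is global for all regular curves $\R\to N$ in all compact K\"ahler manifolds $N$ if and only if $\gamma=0$.

3) The exponent $1/4$ in (\ref{rate}) cannot be increased.
\end{Corollary}

\section{Conclusions and remarks}

The third-order vortex model, its Sym--Pohlmeyer realization and its gauge equivalence are now available on every Hermitian and para-Hermitian symmetric Lie algebra. In the K\"ahler case, the Hamiltonian structure gives local solvability without any symmetry of the target, and the Dirichlet energy controls all higher norms. The curvature term in (\ref{E}) is needed to recover the Fukumoto--Moffatt model, but for every $\gamma\ne0$ it produces singularities in some compact target. We have not considered the Cauchy problem for para-K\"ahler targets, where the linearization at a constant map has a backward parabolic component.

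Two questions remain open. 1) On the line we have not decided the case $\gamma=0$, $\alpha\beta<0$, although for closed curves it leads to blow-up. 2) The targets in Section 5 are not locally symmetric. For a fixed symmetric target, and in particular for (\ref{FM}), we do not know whether blow-up occurs outside the range of Corollary \ref{C1}. By Theorem \ref{T2}, a singular solution of (\ref{FM}) would require the bending energy $\int|X_{xx}|^2dx$ of the filament to grow at least like $(T-t)^{-1/4}$.

\end{document}
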